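\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Kinf}{K_{\aleph_0}}
\newcommand{\MBcol}[1]{\mathrm{MB}_{\mathrm{col}}(G_1,\dots,G_{#1})}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[A short proof for the color preserving game]{A short proof for Maker-Breaker games with precolored edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

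\begin{document}

\begin{abstract}
Let $G_1,\dots,G_k$ be infinite subgraphs of $\Kinf$. In the \emph{color preserving game}, Maker tries to claim an infinite clique that shares infinitely many edges with every $G_i$. The main theorem of Bowler, Gut and Ortm\"uller \cite{BGO} gives each player a sufficient condition for winning. We give a short proof of this theorem. Maker's strategy consists of a finite opening and a fixed list of independent finite tasks, and her clique is chosen greedily once play is over. The method also lowers the doubly exponential bound in Maker's condition to an exponential one, which is optimal up to the base.
\end{abstract}

\maketitle

\section{Introduction}

Bowler, Emde and Gut \cite{BEG} showed that Maker can build an infinite clique on the board $B=\Kinf$, even if the vertices are split into finitely many infinite classes and the clique must meet each class in an infinite set. They asked what happens if the edges are colored instead. This question was taken up by Bowler, Gut and Ortm\"uller \cite{BGO}.

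Their \emph{color preserving game} $\MBcol{k}$ is specified by graphs $G_1,\dots,G_k\subseteq B$, which may overlap. In each of the rounds $1,2,\dots$, first Maker and then Breaker claims an unclaimed edge of $B$. Maker wins if in the end she owns a copy of $\Kinf$ containing infinitely many edges of each $G_i$.

The winning conditions are phrased in terms of degrees. A graph is \emph{ascending} if it has distinct vertices $v_1,v_2,\dots$ with $d(v_n)\geq n$. It is \emph{of order} $C\in\N_0$ if exactly $C$ of its vertices have infinite degree and their deletion leaves a graph of bounded degree. For $A\subseteq[k]$, let $m(A)$ be the least size of a set that contains, for each $j\in A$, a vertex of infinite degree in $G_j$, with $m(A)=\infty$ if there is no such set. We prove the following.

\begin{theorem}\label{thm:main}
Let $s,t\in\N_0$, let $G_1,\dots,G_s\subseteq B$ be of order $C_1,\dots,C_s$, and let $G_{s+1},\dots,G_{s+t}\subseteq B$ be ascending.
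\begin{enumerate}
\item If $C_1,\dots,C_s\geq s(s+t+1)\,6^s\,2^{\binom s2}$, then Maker has a winning strategy in $\MBcol{s+t}$.
\item If some non-empty $A\subseteq[s]$ satisfies
\[
\sum_{j\in A}C_j\leq\frac{m(A)}{e}\cdot 2^{\frac{m(A)}2-1},
\]
where $e$ is Euler's number, then Breaker has a winning strategy in $\MBcol{s+t}$. Under this strategy, $\bigcup_{j\in A}G_j\cap K$ is of order less than $m(A)$ for every infinite clique $K$ claimed by Maker.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{BGO}, which is Theorem~1.5 there. Part (ii) is unchanged, while part (i) is stated there with the larger bound
\[
\max\big\{2^{t\cdot2^{(1+o_s(1))3s}},\,2^{2^{(1+o_s(1))s}}\big\}.
\]
To compare the two, note that our bound is at most $\max\{g(s)^t,g(s)\}$, where $g(s)=s(s+2)6^s2^{\binom s2}=2^{O(s^2)}$.

The proof in \cite{BGO} reduces Maker's task to a finite game, itself defined through auxiliary games on hypergraphs. Maker then grows a system of trees in two nested recursions, steered by wish functions. Here she maintains no structure. For each finite family of disjoint $4$-sets, she claims large stars whose vertices have a common neighbor in each of the $4$-sets. A short lemma on set systems, Lemma~\ref{lem:core}, then shows that a clique can be chosen vertex by vertex, with only boundedly many forbidden vertices at each step. On Breaker's side we keep the plan of \cite{BGO}, a finite clique game together with a pairing of crossing edges. We read the pairing off a vertex coloring, which removes the case analysis.

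Several other ingredients have precedents. Passing from four vertices to two for the center of a star, and from two to one for its leaves, is an idea from \cite[Section~4]{BGO}, where it is used along $4$-ary trees. Choosing the clique after the game by counting unsuitable vertices goes back to \cite{BEG}. Lemma~\ref{lem:core} adapts the closure argument for small sets from bushy tree forcing, see \cite{KM}, and Lemma~\ref{lem:cliques} is Beck's potential argument \cite{Beck}. The only result that the proof of Theorem~\ref{thm:main} quotes is the Erd\H{o}s--Selfridge criterion.

That proof is complete at the end of Section~\ref{sec:proof}. In Section~\ref{sec:add} we show that a different opening improves the bound in (i) to $6s(s+t)20^s$.

\section{Definitions and Notation}

We write $M$ for the graph of all edges that Maker claims during the game. For a finite set $F\subseteq V(B)$, let $N(F)$ be the set of vertices adjacent in $M$ to every vertex of $F$. In particular, $N(F)\cap F=\emptyset$ and $N(\emptyset)=V(B)$. We abbreviate $F\cup\{a\}$ to $F+a$ and $F\setminus\{a\}$ to $F-a$. A vertex is \emph{fresh} while all edges at it are unclaimed. A \emph{transversal} of a family of disjoint sets consists of one element from each of them.

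\begin{definition}
A \emph{test} is a finite, possibly empty, family of pairwise disjoint $4$-element subsets of $V(B)$. Its members are called \emph{blocks}.
\end{definition}

\section{Preliminaries}

The following lemma is the heart of the proof. It does not refer to any game.

\begin{lemma}\label{lem:core}
Let $\cE$ be a family of finite subsets of $V(B)$ that is closed under taking subsets and contains a transversal of every test. Then there is $\cE^*\subseteq\cE$ with $\emptyset\in\cE^*$ such that for each $F\in\cE^*$, fewer than $5^{|F|+1}$ vertices $a$ satisfy $F+a\notin\cE^*$.
\end{lemma}

\begin{proof}
Call a finite set $F$ \emph{$0$-bad} if $F\notin\cE$, and \emph{$(k+1)$-bad} if $F+a$ is $k$-bad for at least $5^{|F|+1}$ vertices $a\notin F$. Since $\cE$ is closed under subsets, $0$-bad sets are $1$-bad. By induction, $k$-bad sets are $(k+1)$-bad.

Let $\cE^*$ consist of the finite sets that are not $k$-bad for any $k$. If $F\in\cE^*$ had $5^{|F|+1}$ extensions $F+a\notin\cE^*$, these would be $k$-bad for a common $k$, and $F$ would be $(k+1)$-bad. So it remains to show that $\emptyset\in\cE^*$.

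Suppose that $\emptyset$ is $k$-bad. Starting from $\cF_0=\{\emptyset\}$, we construct for each $i\leq k$ a family $\cF_i$ of at most $4^i$ sets, all of size $i$ and $(k-i)$-bad. Given $\cF_i$ with $i<k$, choose for each $F\in\cF_i$ in turn a block $Q_F$, disjoint from all earlier blocks, of four vertices $a\notin F$ for which $F+a$ is $(k-i-1)$-bad. This is possible because there are at least $5^{i+1}$ candidates, while $Q_F$ and the earlier blocks together need at most $4+4^2+\dots+4^{i+1}\leq5^{i+1}$ vertices. Put $\cF_{i+1}=\{F+a \mid F\in\cF_i,\ a\in Q_F\}$.

The chosen blocks form a test, which has a transversal $T\in\cE$. If $T$ contains some $F\in\cF_i$ with $i<k$, then it contains a member of $\cF_{i+1}$, as it meets $Q_F$. Hence $T$ contains a member of $\cF_k$. This subset of $T$ is not in $\cE$, a contradiction.
\end{proof}

We also need three standard facts about finite games.

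\begin{remark}\label{rem:pair}
Given $p$ disjoint pairs of unclaimed edges, Maker can claim one edge of each pair in $p$ moves, even if it is Breaker's turn. She always plays in a pair in which she owns nothing yet, and if Breaker has just played in such a pair, she chooses that one.
\end{remark}

\begin{lemma}\label{lem:cliques}
Let $P_1,\dots,P_s$ be disjoint sets of $C$ vertices each. In finitely many moves at the start of the game, Maker can ensure that a uniformly random transversal of $P_1,\dots,P_s$ is a clique in $M$ with probability at least $2^{-\binom s2}-s^2/C$.
\end{lemma}

\begin{proof}
Give a transversal weight $0$ if it spans an edge of Breaker, and otherwise weight $2^{-u}$, where $u$ is the number of unclaimed edges it spans. The total weight starts at $2^{-\binom s2}C^s$. For an unclaimed edge $f$ between two of the sets $P_i$, let $w(f)$ be the total weight of the transversals spanning $f$. The total rises by $w(f)$ if Maker claims $f$, and falls by $w(f)$ if Breaker does.

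As long as such edges remain, Maker claims one, $f$, with $w(f)$ maximal. This raises any other $w(f')$ by at most $C^{s-3}$, since at most that many transversals span both $f$ and $f'$. So the total falls by at most $C^{s-3}$ in each of at most $s^2C^2$ rounds. At the end it equals the number of transversals that are cliques in $M$.
\end{proof}

\begin{theorem}[Erd\H{o}s and Selfridge \cite{ES}]\label{thm:ES}
Let $\mathcal W$ be a family of subsets of a finite board with $\sum_{W\in\mathcal W}2^{-|W|}<\frac12$. Then Breaker, moving second, can prevent Maker from claiming all elements of any $W\in\mathcal W$.
\end{theorem}

\section{Maker's main strategy}\label{sec:maker}

Let $G_1,\dots,G_{s+t}$ be as in Theorem~\ref{thm:main}. We may assume $s+t\geq1$, since otherwise we can add the ascending graph $B$. Fix disjoint finite sets $P_1,\dots,P_s$ such that each vertex of $P_i$ has infinite degree in $G_i$. Put $P=P_1\cup\dots\cup P_s$ and $J=\{s+1,\dots,s+t\}$. We regard $J$ as disjoint from $V(B)$, and we write $G_r=G_i$ for $r\in P_i$.

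For each $d\in P\cup J$ we define a family $\cE_d$ of finite vertex sets, closed under subsets:
\begin{itemize}
\item for $r\in P$, let $F\in\cE_r$ if $ry\in E(M\cap G_r)$ for infinitely many $y\in N(F)$;
\item for $j\in J$, let $F\in\cE_j$ if $N(F)$ induces an ascending subgraph of $M\cap G_j$.
\end{itemize}

\begin{lemma}\label{lem:tests}
After any finite number of rounds, Maker can continue so that for each $d\in P\cup J$, the family $\cE_d$ contains a transversal of every test.
\end{lemma}

\begin{proof}
There are countably many triples $(d,\cQ,n)$ with $d\in P\cup J$, a test $\cQ$ and an integer $n\geq1$. Maker handles them one after another. With $q=|\cQ|$, her task for $(d,\cQ,n)$ has two steps, both using Remark~\ref{rem:pair}.
\begin{enumerate}[label=(\arabic*)]
\item \emph{The center.} If $d\in P$, she sets $x=d$ and marks two vertices other than $x$ in each block. If $d\in J$, she picks a fresh vertex $x$ outside the blocks with sufficiently large degree in $G_d$. She splits the four edges from $x$ to each block into two pairs, joins $x$ to two vertices of each block, and marks these vertices.
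\item \emph{The leaves.} She does the following $2^qn$ times. She picks a fresh $G_d$-neighbor $y$ of $x$ outside the blocks, claims $xy$, and then joins $y$ to one of the two marked vertices of each block.
\end{enumerate}
The length of the task is bounded in terms of $q$ and $n$, and at most four vertices stop being fresh in each round. So in (1) she can choose the degree of $x$ so large that the fresh neighbors needed in (2) do not run out. For $d\in P$ this degree is infinite.

The marked vertices form $2^q$ transversals of $\cQ$. Hence one of them, $T_n$, has at least $n$ of the leaves in $N(T_n)$. Now fix $d$ and $\cQ$. Some transversal $T$ equals $T_n$ for infinitely many $n$. If $d\in P$, this gives $T\in\cE_d$ at once. If $d\in J$, the centers used for these $n$ are distinct and lie in $N(T)$, so again $T\in\cE_d$.
\end{proof}

Suppose that Maker has played in this way and that the game is over. Lemma~\ref{lem:core} provides families $\cE_d^*\subseteq\cE_d$. Given a transversal $R$ of $P_1,\dots,P_s$, call a finite set $F\supseteq R$ \emph{$R$-safe} if it is a clique in $M$ and
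\[
F-d\in\cE_d^*\qquad\text{for all }d\in R\cup J.
\]
Note that $F-d=F$ for $d\in J$.

\begin{lemma}\label{lem:greedy}
If some transversal $R$ of $P_1,\dots,P_s$ is $R$-safe, then Maker has won.
\end{lemma}

\begin{proof}
Put $b(n)=(s+t)5^{n+1}$. If $F$ is $R$-safe, then by Lemma~\ref{lem:core} so is $F+a$ for all but at most $b(|F|)$ vertices $a\in N(F)$. We claim that for each $d\in R\cup J$, every $R$-safe set $F$ extends to an $R$-safe set spanning a new edge of $G_d$.

Let $d\in R$. Since $F-d\in\cE_d$, infinitely many $G_d$-neighbors $y$ of $d$ lie in $N(F)$. For one of them, $F+y$ is $R$-safe.

Let $d\in J$. Since $F\in\cE_d$, infinitely many $x\in N(F)$ are joined by edges of $M\cap G_d$ to more than $b(|F|+1)$ vertices of $N(F)$. Choose such an $x$ for which $F+x$ is $R$-safe. These neighbors of $x$ lie in $N(F+x)$, so $F+x+y$ is $R$-safe for one such neighbor $y$.

Now start from $R$ and apply the claim repeatedly, running through $R\cup J$ cyclically. The union of the resulting sets is a clique in $M$ with infinitely many edges of each $G_i$.
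\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For Maker's part, it remains to find a transversal to which Lemma~\ref{lem:greedy} applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $C=(s+t+1)6^s2^{\binom s2}$. Since every $C_i$ is at least $sC$, we can choose the disjoint sets $P_1,\dots,P_s$ of Section~\ref{sec:maker} to have size $C$. Maker plays according to Lemma~\ref{lem:cliques} and then according to Lemma~\ref{lem:tests}.

After the game, choose $r_i\in P_i$ uniformly and independently, and let $R=\{r_1,\dots,r_s\}$. Let $j\in J$. Adding the vertices of $R$ to $\emptyset\in\cE_j^*$ one at a time, we see from Lemma~\ref{lem:core} that
\[
\Pr(R\notin\cE_j^*)\leq\frac{5+5^2+\dots+5^s}{C}\leq\frac{6^s}{C}.
\]
Conditioning on $r_i$ gives the same bound for $\Pr(R-r_i\notin\cE_{r_i}^*)$. As $s^2<6^s$, the probability that $R$ is $R$-safe is therefore at least
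\[
2^{-\binom s2}-\frac{s^2}{C}-\frac{(s+t)6^s}{C}>0.
\]
By Lemma~\ref{lem:greedy}, Maker has won.
\end{proof}

We turn to Breaker's part.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $m=m(A)$ and $H=\bigcup_{j\in A}G_j$, and let $X$ be the set of vertices of infinite degree in $H$. Then $|X|\leq\sum_{j\in A}C_j$, and $G=H-X$ has finite maximum degree $\Delta$. We give Breaker one strategy on the edges inside $X$ and another on the edges of $B-X$.

Inside $X$, he prevents Maker from claiming a clique on $m$ vertices. For $m=\infty$ there is nothing to do. Otherwise $1\leq m\leq|X|\leq\frac me2^{m/2-1}$, which forces $m\geq2$, and Theorem~\ref{thm:ES} applies because
\[
\binom{|X|}{m}2^{-\binom m2}<\Big(\frac{e|X|}{m}\Big)^m2^{-\binom m2}\leq2^{-m/2}\leq\frac12.
\]

Outside $X$, he uses a pairing. Greedily choose a coloring $c\colon V(G)\to[\Delta^2+1]$ in which vertices at distance $1$ or $2$ in $G$ receive different colors. Then each vertex has at most one $G$-neighbor of each color, and none of its own color. Hence any two distinct edges $uv,u'v'$ of $G$ with $c(u)=c(u')$ and $c(v)=c(v')$ are disjoint. For any two such edges, pair $uv'$ with $u'v$. A paired edge determines its partner: replace each end by its unique $G$-neighbor that has the color of the other end. So the pairs are disjoint.

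Breaker answers a move inside $X$ by the first strategy, and a move on a paired edge by claiming its partner. Whenever this prescribes no unclaimed edge, he claims any free edge of $B-X$. Thus Maker never owns both edges of a pair.

Let $K$ be an infinite clique in $M$. By the pairing, $K$ contains at most one edge of $G$ between any two color classes, so $G\cap K$ has finitely many edges. Let $S\subseteq X\cap V(K)$ be the set of vertices of infinite degree in $H\cap K$. Then $|S|<m$, and since $X$ is finite, only finitely many edges of $H\cap K$ avoid $S$. Hence $H\cap K$ is of order $|S|<m$. Finally, by the definition of $m$, there is $j\in A$ such that no vertex of $S$ has infinite degree in $G_j$. Then $G_j\cap K$ has finitely many edges, so Breaker wins.
\end{proof}

\section{Additional results}\label{sec:add}

The factor $2^{\binom s2}$ in Theorem~\ref{thm:main} comes from Maker's opening alone. It can be avoided if she opens by building a graph that is dense everywhere. The next lemma is a standard potential argument; see \cite{FKPS} for related results on building pseudo-random graphs. Let $e_M(W,U)$ denote the number of edges of $M$ between $W$ and $U$.

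\begin{lemma}\label{lem:dense}
Let $P\subseteq V(B)$ be finite. In finitely many moves at the start of the game, Maker can ensure that $e_M(W,U)\geq\frac13|W||U|-|P|$ for all disjoint $W,U\subseteq P$.
\end{lemma}

\begin{proof}
Give each of the $3^{|P|}$ pairs $(W,U)$ the weight $(1/2)^{\mu}(3/2)^{\beta}$, where Maker currently owns $\mu$ and Breaker owns $\beta$ of the edges between $W$ and $U$. For an edge $f$, let $w(f)$ be the total weight of the pairs for which $f$ joins $W$ to $U$. Maker always claims a free edge $f$ inside $P$ with $w(f)$ maximal. This lowers the total weight by $w(f)/2$, and Breaker's reply raises it by at most that much. Once all edges inside $P$ are claimed, each pair therefore satisfies $(3/2)^{|W||U|}\,3^{-e_M(W,U)}\leq3^{|P|}$. The claim follows since $3/2>3^{1/3}$.
\end{proof}

\begin{theorem}\label{thm:exp}
In Theorem~\ref{thm:main}\,(i), it suffices that $C_1,\dots,C_s\geq6s(s+t)20^s$.
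\end{theorem}

\begin{proof}
Choose the sets $P_i$ of size $C=6(s+t)20^s$. Maker plays according to Lemma~\ref{lem:dense} and then according to Lemma~\ref{lem:tests}. After the game we choose $r_1,\dots,r_s$ in turn, with $r_i\in P_i$. Before choosing $r_i$, we have a clique $R=\{r_1,\dots,r_{i-1}\}$ in $M$ and, for $i\leq j\leq s$, sets $U_j\subseteq P_j\cap N(R)$ of size at least $C/4^{i-1}$, such that
\[
R-d\in\cE_d^*\qquad\text{for all }d\in R\cup J\cup U_i\cup\dots\cup U_s.
\]
For $i=1$ this holds with $U_j=P_j$. Say that such a $d$ \emph{rejects} $a\in U_i$ if $(R+a)-d\notin\cE_d^*$. Each $d$ rejects at most $5^s$ vertices, and no vertex rejects itself.

For $i<j\leq s$ and $a\in U_i$, let $U_j(a)$ be the set of $M$-neighbors of $a$ in $U_j$ that do not reject $a$. Let $W_j$ be the set of all $a\in U_i$ with $|U_j(a)|<|U_j|/4$. Then
\[
\tfrac13|W_j||U_j|-sC\leq e_M(W_j,U_j)\leq\tfrac14|W_j||U_j|+5^s|U_j|,
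\]
so $|W_j|\leq12(s4^{s-1}+5^s)\leq24\cdot5^s$. Hence at most $24(s+t-1)5^s$ vertices of $U_i$ lie in some $W_j$ or are rejected by a member of $R\cup J$. Since $|U_i|\geq24(s+t)5^s$, we can choose $r_i\in U_i$ different from all of them. We add $r_i$ to $R$ and replace $U_j$ by $U_j(r_i)$ for each $j>i$, which preserves the conditions above. After $s$ steps $R$ is $R$-safe, and Lemma~\ref{lem:greedy} applies.
\end{proof}

Suppose that $G_1,\dots,G_k$ are vertex disjoint and that each consists of $C$ disjoint infinite stars. In \cite{BGO}, $f^{S_{\aleph_0}}_{\mathrm{par}}(k,\ell)$ denotes the least $C$ for which Maker can claim an infinite clique containing $\ell$ disjoint infinite stars from every $G_i$. By \cite[Theorem~1.3]{BGO}, this number lies between $2^{(1-o(1))k\ell/2}$ and $2^{2^{(1+o(1))k\ell}}$. The lower bound turns out to be of the right form.

\begin{corollary}
For $k,\ell\geq1$ we have $f^{S_{\aleph_0}}_{\mathrm{par}}(k,\ell)\leq6k^2\ell^3\,20^{k\ell}$. Hence $f^{S_{\aleph_0}}_{\mathrm{par}}(k,\ell)=2^{\Theta(k\ell)}$ as $k\ell\to\infty$.
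\end{corollary}

\begin{proof}
Split each $G_i$ into $\ell$ graphs of $6(k\ell)^2\,20^{k\ell}$ stars each, and apply Theorem~\ref{thm:exp} with $s=k\ell$ and $t=0$. Maker's clique contains infinitely many edges, and thus an infinite star, from each of these graphs.
\end{proof}

\section{Open problems}

Let $h(s)$ be the least $C$ such that Maker wins $\MBcol{s}$ whenever each $G_i$ is of order at least $C$. Theorem~\ref{thm:main}\,(ii), applied to vertex disjoint graphs, and Theorem~\ref{thm:exp} give $\frac1e2^{s/2-1}<h(s)\leq6s^2\,20^s$.

\begin{problem}
Does $h(s)^{1/s}$ converge, and if so, to which number in $[\sqrt2,20]$?
\end{problem}

\end{document}
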